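\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\begin{center} {\bf \Large Discrete subgroups of Diff$^{\,1+\alpha}$(I) have no free subgroups} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

ABSTRACT: {\Small We prove that, for every $\alpha >0$, a $C^1$-discrete group of $C^{1+\alpha}$ diffeomorphisms of the interval contains no non-abelian free subgroup. We also prove that a $C^1$-discrete group of orientation preserving analytic diffeomorphisms of the interval is cyclic; in particular, the Zassenhaus Lemma holds in the analytic class. This answers several questions of Akhmedov.}

\vspace{1cm}

Let $\Diff_+^r(I)$ be the group of orientation preserving $C^r$ diffeomorphisms of $I=[0,1]$. We call a subgroup {\em discrete} if its identity element is isolated in the $C^1$ metric, and {\em $C_0$-discrete} if it is isolated in the sup metric. In {\bf [A1]}, {\bf [A2]} and {\bf [A3]}, Akhmedov studies such subgroups by analogy with discrete subgroups of Lie groups. His model is the Zassenhaus Lemma, by which a discrete subgroup of a Lie group is nilpotent as soon as its generators are close enough to the identity.

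\medskip

The $C_0$-discrete groups are known to be small. It is shown in {\bf [A2]} that the free group $\mathbb{F}_2$ is never $C_0$-discrete in $\Diff_+^1(I)$, and that $C_0$-discrete subgroups of $\Diff_+^{1+\alpha}(I)$ are solvable; see {\bf [A4]} for refinements. Discrete groups form a much larger class. It includes the smooth realization {\bf [GS]} of Thompson's group $F$ (see {\bf [A3]}), and in regularity $C^1$ it includes $\mathbb{F}_2$ itself {\bf [A1]}. Question 1 of {\bf [A3]} asks whether $\mathbb{F}_2$ can still be discrete when the derivatives are H\"older continuous. We show that it cannot.

\medskip

{\bf Theorem A.} For every $\alpha>0$, a discrete subgroup of $\Diff_+^{1+\alpha}(I)$ contains no non-abelian free subgroup. More precisely, if $1<r\leq \infty$, then every non-abelian free subgroup of $\Diff_+^r(I)$ contains a sequence of non-trivial elements converging to the identity in $C^s(I)$ for all $s<r$.

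\medskip

Thus the conclusion of the Brin--Squier theorem on piecewise linear groups {\bf [BS]} holds for all discrete groups of sufficiently smooth interval diffeomorphisms. Nothing is assumed about the size of the generators, the growth of the group, or its fixed points. In the analytic class we obtain a complete description.

\medskip

{\bf Theorem B.} Every discrete subgroup of $\Diff_+^{\omega}(I)$ is trivial or infinite cyclic.

\medskip

So the Zassenhaus Lemma holds in $\Diff_+^{\omega}(I)$, with the whole group serving as the neighborhood of the identity. This answers Question 8 of {\bf [A3]} positively. It also answers Questions 3, 5 and 22 there negatively: an analytic discrete group can be neither free of rank two nor $C_0$-dense.

\medskip

By a theorem of Margulis {\bf [M]}, a group of circle homeomorphisms preserves a probability measure or contains $\mathbb{F}_2$. In general it may do both. For discrete groups, Theorem A turns this into a dichotomy.

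\medskip

{\bf Theorem C.} Let $\alpha>0$. A discrete subgroup of $\Diff_+^{1+\alpha}(S^1)$ contains $\mathbb{F}_2$ if and only if it preserves no probability measure on $S^1$.

\bigskip

All three theorems come from one statement, which uses only two algebraic properties of free groups.

\medskip

{\bf Definition 1.} A group is {\em CSA} if it satisfies the following conditions:

(C1) two elements commuting with the same non-trivial element commute with each other;

(C2) if $b$ commutes with $aba^{-1}$, then $b$ commutes with $a$.

\medskip

We write $[a,b]=aba^{-1}b^{-1}$. The {\em commutator sequence} of a pair $(u,v)$ is defined by
$$w_0=u,\qquad w_1=v,\qquad w_{k+1}=[w_{k-1},w_k].$$
If $u,v$ are non-commuting elements of a CSA group, then (C2) shows inductively that $w_k$ and $w_{k+1}$ do not commute. In particular, no $w_k$ is trivial. Throughout, we fix $0<\alpha\leq 1$ and put $\lambda=\sqrt{1+\alpha/4}$.

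\medskip

{\bf Theorem 1.} Every non-abelian CSA subgroup $\Gamma$ of $\Diff_+^{1+\alpha}(I)$ contains a non-commuting pair whose commutator sequence satisfies $\|w_k-\id\|_{C^1(I)}\leq Ce^{-\lambda^k}$ for some $C$ and all $k$.

\bigskip

{\bf Remark 1.} Theorem A is false for $\alpha=0$, by {\bf [A1]}. The example of Thompson's group shows that its conclusion cannot be replaced by solvability, and that Theorem B is false in class $C^\infty$.

\medskip

{\bf Remark 2.} Convergence to the identity on {\em part} of the phase space is a well studied phenomenon; see Ghys {\bf [G]} and Nakai {\bf [Nak]}. Lemma 1 below is a form of Ghys' commutator argument. Its validity in finite regularity was observed by Eskif--Rebelo {\bf [ER]} and by Deroin--Kleptsyn--Navas {\bf [DKN]}. Such arguments say nothing about the remaining part of $I$, where the derivatives of the same elements may be enormous. The new point, Proposition 1, is a way to remove that part. It combines the commutator trick of Brin and Squier {\bf [BS]} with a pigeonhole argument of the kind used in {\bf [A2]}.

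\vspace{1cm}

\begin{center} {\Large Proof of Theorem 1} \end{center}

\medskip

We first describe the idea. Iterated commutators give an element $f$, of length polynomial in $n$, which is exponentially close to the identity outside a compact set $K$. Following {\bf [BS]}, one would like to take the commutator of $f$ with a conjugate whose large part lies away from $K$. This fails, because the distortion of each map can magnify the small error of the other. However, $f$ is almost affine between polynomially many points. It is therefore enough to find an element $g\neq 1$ of moderate distortion which is $C^1$-close to the identity on $K$ and almost fixes these points and their images. We find $g$ by the pigeonhole principle, among products of many conjugates of a much shorter commutator. These conjugates have their large parts on disjoint sets, so the number of products is huge while their distortion stays moderate.

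\medskip

We need to work on a finite union $X$ of disjoint non-degenerate compact subintervals of $I$. Until the end of Proposition 1, all maps belong to $\Diff_+^{1+\alpha}(I)$ and preserve each interval of $X$. For $x\in X$, let $B(x,\rho)$ be the intersection of $[x-\rho,x+\rho]$ with the interval of $X$ containing $x$. For an interval $B$, let
$$\kappa(h,B)=\sup_{y\neq z\in B}\frac{|\log h'(y)-\log h'(z)|}{|y-z|^\alpha}.$$
The chain rule gives
\begin{equation}\label{chain}
\begin{split}
\kappa(gh,B)&\leq \kappa(h,B)+\kappa(g,hB)\,(\sup\nolimits_B h')^\alpha,\\
\kappa(h^{-1},hB)&\leq \kappa(h,B)\,(\inf\nolimits_B h')^{-\alpha}.
\end{split}
\end{equation}

\medskip

{\bf Definition 2.} A pair $(u,v)$ is {\em tame} at $x\in X$ if there are $\rho,C>0$ such that, for all $k$, its commutator sequence satisfies
$$|w_k-\id|+|\log w_k'|\leq Ce^{-\lambda^k}\ \text{ on } B(x,\rho),\qquad \kappa(w_k,B(x,\rho))\leq C4^k.$$
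The points of $X$ at which the pair is not tame form a compact set, its {\em wild set}.

\medskip

Replacing $(u,v)$ by $(w_2,w_3)$ does not enlarge the wild set. By compactness, Theorem 1 will follow once we find a non-commuting pair whose wild set in $I$ is empty.

\bigskip

{\bf Lemma 1.} There is $\epsilon_0=\epsilon_0(\alpha)>0$ with the following property. Let $H\geq 1$ and $\epsilon H^{1/\alpha}\leq\epsilon_0$. Suppose that, on $B=B(x,\rho)$, both $h=u$ and $h=v$ satisfy
\begin{equation}\label{small}
|h-\id|\leq \epsilon\rho,\qquad |\log h'|\leq\epsilon,\qquad \rho^\alpha\kappa(h,B)\leq H.
\end{equation}
Then $(u,v)$ is tame at $x$. In particular, a pair is tame at every common fixed point at which both derivatives equal $1$.

\medskip

{\bf Proof.} Replacing $\rho$ by $\rho H^{-1/\alpha}$ and rescaling the coordinate, we may assume $\rho=H=1$ and $\epsilon=\epsilon_0$. Let $\epsilon_0=\delta^\lambda$, where $\delta<1/e$ is sufficiently small in terms of $\alpha$. Put $r_0=r_1=1$ and $r_{k+1}=r_k-4\delta^{\lambda^{k-1}}$, so that $r_k>1/2$ for all $k$. We prove by induction that, on $B_k=B(x,r_k)$,
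$$|w_k-\id|\leq\delta^{\lambda^k},\qquad |\log w_k'|\leq \delta^{\alpha\lambda^k/2},\qquad \kappa(w_k,B_k)\leq 4^k.$$
This holds for $k=0,1$. Let $a=w_{k-1}$, $b=w_k$ and $\eta=\delta^{\lambda^{k-1}}$. For $z\in B_{k+1}$ put $y=(ba)^{-1}z$. Since $a$ and $b$ are increasing and move the points of $B_k$ by at most $\eta$, the points $ay$, $y$ and $by$ lie within $3\eta$ of $z$, hence in $B_k$. We have
\begin{align*}
w_{k+1}(z)-z&=\big((a-\id)(by)-(a-\id)(y)\big)-\big((b-\id)(ay)-(b-\id)(y)\big),\\
\log w_{k+1}'(z)&=\big(\log a'(by)-\log a'(y)\big)-\big(\log b'(ay)-\log b'(y)\big).
\end{align*}
The first expression is bounded in absolute value by $4\eta^{1+\alpha/2}\leq\eta^{\lambda^2}$, and the second by $2\cdot 4^k\eta^\alpha\leq \eta^{\alpha\lambda^2/2}$. Both inequalities hold for all $k\geq 1$ when $\delta$ is small. Finally, $y$, $ay$ and $by$ are $\frac32$-Lipschitz functions of $z$, so the second identity gives $\kappa(w_{k+1},B_{k+1})\leq 3(4^{k-1}+4^k)\leq 4^{k+1}$. This completes the induction.

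For the last assertion, take $H=1$ and $\rho$ small. $\square$

\bigskip

The next estimates involve a large parameter. The letters $c,C$ will denote positive constants which may change from line to line, but which depend neither on the large parameter nor on the point considered. We say that $h$ is {\em $n$-flat} on a set $Y\subset X$ if
$$|h-\id|+|\log h'|\leq e^{-cn}\ \text{ on } Y,\qquad \kappa(h,B)\leq e^{C\sqrt n}\ \text{ for all intervals } B\subset Y.$$
We say that $h$ is {\em $n$-moderate} if
$$|\log h'|\leq C\sqrt n\ \text{ on } X,\qquad \kappa(h,B)\leq e^{C\sqrt n}\ \text{ for all intervals } B\subset X.$$
By (\ref{chain}), the inverse of an $n$-moderate map and the product of two $n$-moderate maps are $n$-moderate. So is any word of length $O(\sqrt n)$ in a fixed finite set of maps.

\medskip

{\bf Lemma 2.} For large $n$, the following hold.

(a) If $h$ is $n$-flat on $Y$ and $\gamma$ is $n$-moderate, then $\gamma h\gamma^{-1}$ is $n$-flat on $\gamma Y$.

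(b) Let $h_1,\ldots,h_m$ be $n$-flat on $Y$ with the same constants, where $m\leq n^C$. If $B(y,e^{-C\sqrt n})\subset Y$ for all $y\in Y_0$, then $h_1^{\pm1}\cdots h_m^{\pm1}$ is $n$-flat on $Y_0$.

(c) Let $\tau>0$ be fixed. Two maps which are $n$-flat on $B(x,\tau)$ form a pair which is tame at $x$.

\medskip

{\bf Proof.} (a) For $y\in Y$ we have $|\gamma hy-\gamma y|\leq e^{C\sqrt n-cn}$, and
$$\log(\gamma h\gamma^{-1})'(\gamma y)=\log\gamma'(hy)-\log\gamma'(y)+\log h'(y)$$
is bounded in absolute value by $e^{C\sqrt n-\alpha cn}+e^{-cn}$. The bound on $\kappa$ follows from (\ref{chain}).

(b) Since $me^{-cn}=o(e^{-C\sqrt n})$, the successive images of $y\in Y_0$ stay in $B(y,e^{-C\sqrt n})$. Each factor contributes at most $e^{-cn}$ to the displacement and to the logarithm of the derivative. In particular the partial products have derivative at most $2$ on $Y_0$, and (\ref{chain}) bounds $\kappa$ by $4me^{C\sqrt n}$.

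(c) Apply Lemma 1 with $\epsilon=e^{-cn}$ and $H=e^{C\sqrt n}$. $\square$

\bigskip

We come to the main step.

\medskip

{\bf Proposition 1.} There is an integer $d=d(\alpha)$ with the following property. Let $L\leq\Diff_+^{1+\alpha}(I)$ be a finitely generated CSA group preserving each interval of $X$. Let $(u,v)$ be a non-commuting pair in $L$ whose wild set in $X$ lies in an open subset $U$ of the interior of $X$. Suppose that, for all large integers $R$, there are $R^d$ elements of $L$ of word length $O(R)$ which send $U$ to pairwise disjoint sets. Then $L$ contains a non-commuting pair which is tame at every point of $X$.

\medskip

{\bf Proof.} We may assume that the wild set is not empty. Choose a finite union of compact intervals $K\subset U$ containing the wild set in its interior. Let $K_s$ be the closed $s\tau$-neighborhood of $K$, where $\tau>0$ is so small that $K_5\subset U$.

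\medskip

Fix an integer $q>\log4/\log\lambda$. Given $n$, let $k$ be the least integer with $\lambda^k\geq n$, and put $(u_n,v_n)=(w_k,w_{k+1})$. The word length of $w_k$ is $O(4^k)$, and $(u,v)$ is tame on the compact set $X\setminus\mathrm{int}\,K$. Hence, for large $n$,
\begin{equation}\label{pair}
\begin{gathered}
u_n \text{ and } v_n \text{ do not commute, have length at most } n^q,\\
\text{and are $n$-flat on } X\setminus\mathrm{int}\,K.
\end{gathered}
\end{equation}
Being increasing, they map $K$ into its $e^{-cn}$-neighborhood.

\medskip

We use (\ref{pair}) at two scales, $t$ and $n$. Let $t$ be a large integer, and set
$$n=t^{2q},\qquad \ell=n^q,\qquad \sigma=\ell^{-2/\alpha},\qquad m=\lceil \ell^{\,4+2/\alpha}\rceil .$$
Take $d>4q^2(4+2/\alpha)$; this depends only on $\alpha$. The hypothesis, with $R=\lfloor\sqrt t\rfloor$, gives elements $\gamma_0,\ldots,\gamma_m$ of length $O(\sqrt t)$ such that the sets $\gamma_iU$ are pairwise disjoint. Multiplying on the left by $\gamma_0^{-1}$, we may assume $\gamma_0=1$. Each $\gamma_i$ is $t$-moderate, so $\gamma_iU$ contains the $e^{-C\sqrt t}$-neighborhood of $\gamma_iK_4$.

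\medskip

{\em Step 1. Many elements of moderate distortion.} For $1\leq i\leq m$ let $a_i=\gamma_iu_t\gamma_i^{-1}$. By Lemma 2(a), $a_i$ is $t$-flat outside $\gamma_i(\mathrm{int}\,K)$. In particular it is $t$-flat on $\gamma_jU$ for every $j\neq i$. Consider the products
$$P_e=a_1^{e_1}a_2^{e_2}\cdots a_m^{e_m},\qquad e\in\{0,1\}^m.$$

Suppose two of them coincide in $L$. Then some $a_i$ is a product of at most $2m$ elements $a_j^{\pm1}$ with $j\neq i$. By Lemma 2(b), $a_i$ is $t$-flat on $\gamma_iK_4$, and by Lemma 2(a), $u_t$ is $t$-flat on $K_4$. If there is also a coincidence among the products built from $v_t$, then both $u_t$ and $v_t$ are $t$-flat on $K_4$ and on $X\setminus K$. Every interval $B(x,\tau)$ lies in one of these two sets, so by Lemma 2(c) the pair $(u_t,v_t)$ is tame everywhere, and we are done. Exchanging $u_t$ and $v_t$ if necessary, we may therefore assume that the $2^m$ elements $P_e$ are distinct.

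\medskip

We claim that every $P_e$ is $n$-moderate. Each factor $a_i$ has length $O(t^q)=O(\sqrt n)$, so it is $n$-moderate. Follow a point of $X$ as the factors of $P_e$ are applied, and call $a_i$ {\em active} if it is applied at a point of $\gamma_iK$. After an active factor $a_i$, the point is within $e^{-ct}$ of $\gamma_iK$. The remaining factors are $t$-flat on $\gamma_iU$, and $me^{-ct}=o(e^{-C\sqrt t})$, so the point never leaves $\gamma_iU$. Hence at most one factor is active. It follows that the logarithm of the derivative of every partial product is at most $C\sqrt n+me^{-ct}$ in absolute value. Now (\ref{chain}) gives $\kappa(P_e,B)\leq me^{C\sqrt n}$ for every interval $B\subset X$, which proves the claim.

\medskip

{\em Step 2. The choice of the new pair.} Write each $f\in\{u_n,v_n\}$ as a word of length at most $\ell$, and let $f_0=1,f_1,f_2,\ldots$ be its suffixes, the last one being $f$. Put
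$$Z_f=\bigcup_j f_j^{-1}(\sigma\mathbb{Z}\cap X),\qquad Z=\bigcup_{f\in\{u_n,v_n\}}(Z_f\cup fZ_f).$$
Then $|Z|\leq C\ell^{1+2/\alpha}$. The cube $I^Z$ is covered by at most $\exp(C\ell^{3+2/\alpha})<2^m$ cubes of side $e^{-\ell^2}$. So there are distinct products $P_e,P_{e'}$ whose values differ by at most $e^{-\ell^2}$ at every point of $Z$. Let $g=P_e^{-1}P_{e'}\neq1$. By Step 1, $g$ is $n$-moderate and
\begin{equation}\label{fix}
|g(z)-z|\leq e^{C\sqrt n-\ell^2}\qquad\text{for all } z\in Z.
\end{equation}
All the $a_i$ are $t$-flat on $U$, so by Lemma 2(b), both $g$ and $g^{-1}$ are $t$-flat on $K_4$.

\medskip

By (C1), $g$ fails to commute with one of $u_n,v_n$. Call this element $f$, and put
$$\tilde g=f^{-1}gf,\qquad \hat u=g^{-1}\tilde g,\qquad \hat v=\tilde gg^{-1}=g\hat ug^{-1}.$$
By (C2), $g$ does not commute with $\tilde g$, and hence it does not commute with $\hat u$. By (C2) again, $\hat u$ and $\hat v$ do not commute. It remains to show that, for large $t$, the pair $(\hat u,\hat v)$ is tame at every $x\in X$.

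\medskip

{\em Step 3. Points outside $K_2$.} Since $g^{\pm1}$ is $t$-flat on $K_4$, we have $g^{\pm1}K\subset K_{1/2}$. By (\ref{pair}) and Lemma 2(a), the maps $f$, $g^{-1}fg$ and $gfg^{-1}$ are $n$-flat on $X\setminus K_{1/2}$. By Lemma 2(b),
$$\hat u=(g^{-1}fg)^{-1}f\qquad\text{and}\qquad \hat v=f^{-1}(gfg^{-1})$$
are $n$-flat on $X\setminus K_1$. If $x\notin K_2$, this set contains $B(x,\tau)$, and Lemma 2(c) applies.

\medskip

{\em Step 4. Points of $K_2$.} Let $x\in K_2$. Choose $\rho\leq\sigma/2$ so that the longest of the intervals $f_jB$, where $B=B(x,\rho)$, has length exactly $\sigma$. Put $B'=fB$. Both $B$ and $B'$ lie in $K_4$ and have length between $\sigma e^{-C\ell}$ and $\sigma$.

By the chain rule, the oscillation of $\log f_j'$ on $B$ is at most $C\ell\sigma^\alpha=C/\ell$. So any two values of $f_j'$ on $B$ have ratio at most $2$, and $\sup_Bf_j'\leq\sigma/\rho$. Then (\ref{chain}) gives
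\begin{equation}\label{affine}
\rho^\alpha\kappa(f,B)\leq C\ell\sigma^\alpha\leq1.
\end{equation}

The longest interval $f_jB$ contains a point of $\sigma\mathbb{Z}$. Therefore both $B$ and $B'$ contain a point of $Z$. The right side of (\ref{fix}) is smaller than $e^{-t}\sigma e^{-C\ell}$, and $g$ is $t$-flat on $K_4$. By the Mean Value Theorem, there is a number $\epsilon=e^{-ct}$ such that $|\log g'|\leq\epsilon$ on $B\cup B'$ and
$$|g-\id|\leq\epsilon|B|\ \text{ on } B,\qquad |g-\id|\leq\epsilon|B'|\ \text{ on } B'.$$

Let $y\in B(x,\rho/2)$. The point $fy$ is at distance at least $|B'|/8$ from the ends of $B'$. Hence $gfy\in B'$, so that $\tilde gy\in B$ and $|\tilde gy-y|\leq 2\epsilon|B|=4\epsilon\rho$. From (\ref{affine}) and the identity
$$\log\tilde g'(y)=\log g'(fy)+\log f'(y)-\log f'(\tilde gy)$$
we get $|\log\tilde g'(y)|\leq\epsilon+(4\epsilon)^\alpha$, and then
$$\rho^\alpha\kappa(\tilde g,B(x,\rho/2))\leq\sigma^\alpha\kappa(g,B')+3\leq e^{C\sqrt t}.$$
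Thus $g$ and $\tilde g$ satisfy (\ref{small}) on $B(x,\rho/2)$, with parameters of the form $\epsilon=e^{-ct}$ and $H=e^{C\sqrt t}$. By (\ref{chain}), so do $\hat u$ and $\hat v$ on $B(x,\rho/4)$. The constants do not depend on $x$, and $\epsilon H^{1/\alpha}\to0$ as $t\to\infty$. Lemma 1 completes the proof. $\square$

\bigskip

It remains to arrange the disjointness required in Proposition 1. For a group $L$ acting on $I$, a {\em component of $L$} is a connected component $J$ of $I\setminus\Fix(L)$. We call $J$ a {\em translation component} if $L$ preserves a non-zero Radon measure $\nu$ on $J$.

\medskip

In that case, the signed $\nu$-measure of $[x,hx)$ does not depend on $x$, and defines a non-zero homomorphism $\chi_J:L\to\mathbb{R}$. An element with $\chi_J(h)\neq0$ has no fixed point in $J$. An element with $\chi_J(h)=0$ fixes the support of $\nu$ pointwise, and this support accumulates at both ends of $J$. Consequently,
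\begin{equation}\label{nested}
\begin{gathered}
\text{a component of a subgroup of $[L,L]$ which meets}\\
\text{a translation component $J$ of $L$ has compact closure in $J$.}
\end{gathered}
\end{equation}

\medskip

{\bf Lemma 3.} Let $J$ be a component of a finitely generated group $L\leq\Diff_+^1(I)$, and suppose that it is not a translation component. Then every compact subset of $J$ lies in an open interval $U\subset J$ for which there are $g_1,g_2\in L$ sending $U$ to two disjoint subsets of $U$.

\medskip

{\bf Proof.} We use the standard trichotomy for a finitely generated group acting on a line with no global fixed point ({\bf [DNR]}, \S3.5). In the absence of an invariant Radon measure, it provides a continuous non-decreasing surjection $\phi:J\to\mathbb{R}$ semi-conjugating the action to a minimal action of one of two kinds:

(i) every compact interval can be mapped into every non-empty open interval;

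(ii) the action commutes with $x\mapsto x+1$ and induces a proximal action on $\mathbb{R}/\mathbb{Z}$; in particular, it is not abelian.

\medskip

In case (i), take any open interval $U$ with compact closure in $J$ which contains the given set and on which $\phi$ is not constant. Choose $g_1,g_2$ mapping $\phi(\overline U)$ into two disjoint open intervals contained in $\phi(\overline U)$. These elements have the required property.

\medskip

Case (ii) is excluded by Thurston's argument {\bf [T]} (compare {\bf [C]}), as follows. Let $S$ be a finite symmetric generating set of $L$. In the minimal action, the fixed set of $[L,L]$ is closed, invariant and proper, hence empty. So some $h\in[L,L]$ satisfies $h(0)>s(1)$ for all $s\in S$. By periodicity, $h>s$ on $\mathbb{R}$, and therefore $h>s$ on $J$. Let $p$ be the left end of $J$. Since $h'(p)=1$ and $S$ is symmetric, $s'(p)=1$ for all $s\in S$. Put $D(x)=\max_{s\in S}|s(x)-x|$. For every fixed word in $S$, the Mean Value Theorem gives
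$$s_1\cdots s_k(x)-x=\sum_{i=1}^k(s_i(x)-x)+o(D(x))\qquad\text{as } x\to p^+.$$
Applied to the words $ss^{-1}$, this shows that $\max_{s\in S}(s(x)-x)=(1+o(1))D(x)$. Applied to $h$, which is a product of commutators, it then shows that $h(x)-x=o(D(x))$. This contradicts the inequalities $h>s$. $\square$

\bigskip

From now on, $W(u,v)$ denotes the wild set of $(u,v)$ in $I$.

\medskip

{\bf Proposition 2.} Let $u,v\in\Diff_+^{1+\alpha}(I)$ generate a non-abelian CSA group $L$. Then $[L,L]$ contains a non-commuting pair whose wild set is covered by finitely many translation components of $L$, each of which meets $W(u,v)$.

\medskip

{\bf Proof.} Elements of $[L,L]$ have derivative $1$ on $\Fix(L)$. By Lemma 1, every pair in $[L,L]$ is tame on $\Fix(L)$. So the compact set $W(w_2,w_3)\subset W(u,v)$ is covered by finitely many components $J_1,\ldots,J_r$ of $L$, each meeting $W(u,v)$.

Suppose that one of them, say $J_1$, is not a translation component. Let $X$ be the set $I\setminus(J_2\cup\cdots\cup J_r)$ with its isolated points removed. The wild set of our pair in $X$ is a compact subset of $J_1$. Choose $U,g_1,g_2$ for this set by Lemma 3. The $2^R$ positive words of length $R$ in $g_1,g_2$ send $U$ to pairwise disjoint sets. So Proposition 1 gives a non-commuting pair in $L$ which is tame on $X$. Passing to the terms $w_2,w_3$ of its commutator sequence, we may assume that it lies in $[L,L]$.

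Viewed on $I$, the new pair is tame on the interior of $X$ and on $\Fix(L)$. Its wild set is therefore contained in $J_2\cup\cdots\cup J_r$. We repeat this step until only translation components remain in the list. $\square$

\bigskip

{\bf Proof of Theorem 1.} Start with any non-commuting pair $(u_0,v_0)$ in $\Gamma$. Given $(u_j,v_j)$, let $L_j=\langle u_j,v_j\rangle$. Proposition 2 provides a non-commuting pair $(u_{j+1},v_{j+1})$ in $[L_j,L_j]$ and a finite union $\Omega_j$ of translation components of $L_j$, each meeting $W(u_j,v_j)$, such that
$$W(u_{j+1},v_{j+1})\subset\Omega_j.$$
If some $\Omega_j$ is empty we are done, so assume that none is.

\medskip

Every component of $\Omega_{j+1}$ meets $W(u_{j+1},v_{j+1})$, and hence meets $\Omega_j$. By (\ref{nested}), the closure of $\Omega_{j+1}$ is a compact subset of $\Omega_j$. Finitely many non-zero homomorphisms from a group to $\mathbb{R}$ are simultaneously non-zero at some element. So there is $h_j\in L_j$ with $\chi_J(h_j)\neq0$ for every component $J$ of $\Omega_j$. This element preserves each such $J$ and has no fixed point there. Replacing it by a power, we may assume that the sets $h_j^{\,i}\Omega_{j+1}$, $i\in\mathbb{Z}$, are pairwise disjoint subsets of $\Omega_j$.

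\medskip

Let $d$ be the integer from Proposition 1, and let $U=\Omega_d$. The $R^d$ sets
$$h_0^{i_0}h_1^{i_1}\cdots h_{d-1}^{i_{d-1}}\,U,\qquad 0\leq i_0,\ldots,i_{d-1}<R,$$
are pairwise disjoint. Indeed, suppose two tuples first differ at the place $j$. After canceling the common initial factors, the two sets lie in different sets of the form $h_j^{\,i}\Omega_{j+1}$. The elements used have length $O(R)$ in $L_0$, and $U$ contains $W(u_{d+1},v_{d+1})$. Proposition 1, applied with $L=L_0$ and $X=I$, now gives a non-commuting pair with empty wild set. $\square$

\vspace{1cm}

\begin{center} {\Large Proofs of Theorems A, B, C} \end{center}

\bigskip

{\bf Proof of Theorem A.} In a free group, centralizers of non-trivial elements are cyclic, and two non-commuting elements freely generate a free subgroup. So free groups are CSA. Theorem 1, with $\alpha=\min(1,r-1)$, gives a commutator sequence of non-trivial elements with $\|w_k-\id\|_{C^1}\leq Ce^{-\lambda^k}$. This proves the first assertion.

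\medskip

Now let $1<s<r'\leq r$, with $r'$ finite. We use the following standard inequalities for H\"older norms ({\bf [H]}, Appendix A). If $f,g\in\Diff_+^{r'}(I)$ have derivatives in a fixed compact subset of $(0,\infty)$, and $\psi\in C^{r'}(I)$, then
$$\|fg\|_{C^{r'}}\leq C(\|f\|_{C^{r'}}+\|g\|_{C^{r'}}),\qquad \|f^{-1}\|_{C^{r'}}\leq C\|f\|_{C^{r'}},$$
$$\|\psi\|_{C^s}\leq C\|\psi\|_{C^0}^{1-s/r'}\|\psi\|_{C^{r'}}^{s/r'}.$$
The first two show that $\|w_k\|_{C^{r'}}$ grows at most exponentially in $k$. The third, applied to $\psi=w_k-\id$, then shows that $w_k\to\id$ in $C^s$. $\square$

\bigskip

{\bf Proof of Theorem B.} We use the theorem of Szekeres and Kopell (see {\bf [N]}, \S4.1). It states that a $C^2$ diffeomorphism $g$ of a half-open interval with no interior fixed point is the time-one map of a $C^1$ vector field on that interval, and that every $C^1$ diffeomorphism commuting with $g$ belongs to the flow of this field.

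\medskip

First let $A\leq\Diff_+^\omega(I)$ be discrete, abelian and non-trivial. Fix $g\in A\setminus\{1\}$, with fixed points $0=p_0<\cdots<p_r=1$. The group $A$ fixes each $p_i$. On each of the intervals $[p_i,p_{i+1})$ and $(p_i,p_{i+1}]$, an element $f\in A$ is the time-$\theta$ map of the corresponding flow, for some $\theta$. We claim that all these times coincide.

For the two flows on $(p_i,p_{i+1})$ this is because, for integers $j$ and $k>0$, we have $\theta>j/k$ exactly when $f^kg^{-j}$ moves points in the same direction as $g$. Next consider the two sides of an interior fixed point $p_i$. If $g'(p_i)\neq1$, both times equal $\log f'(p_i)/\log g'(p_i)$. If $g'(p_i)=1$, they are the one-sided limits at $p_i$ of $(f(x)-x)/(g(x)-x)$. These finite limits agree, since the function is meromorphic.

We thus obtain an injective homomorphism $\theta:A\to\mathbb{R}$. If $\theta(f_k)\to0$, then $f_k\to\id$ in $C^1$ on compact subsets of each half-open interval, and hence on $I$. So $\theta(A)$ is discrete, and $A$ is infinite cyclic.

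\medskip

Now let $\Gamma\leq\Diff_+^\omega(I)$ be discrete, and let $\Gamma_1=\{g\in\Gamma \ | \ g'(0)=1\}$. Taylor expansion at $0$ embeds $\Gamma_1$ in the group of formal series $x+O(x^2)$. In that group, every $b\neq1$ is the time-one map of a formal vector field $\xi$, and the centralizer of $b$ is the formal flow $\{\exp(\theta\xi)\}$ (see {\bf [IY]}, \S6). This gives (C1). Conjugation in this group preserves the first non-zero term of $b-\id$. So $aba^{-1}=\exp(\theta\xi)$ forces $\theta=1$, which gives (C2). By Theorem 1, $\Gamma_1$ is abelian, and by the first part of the proof it is trivial or infinite cyclic.

If $\Gamma_1$ is trivial, then $\Gamma$ embeds in the multiplicative group of positive reals. Otherwise let $g$ generate $\Gamma_1$. Conjugation by $\Gamma$ preserves $\Gamma_1$ and the sign of $g(x)-x$ near $0$, so $g$ is central in $\Gamma$. By the theorem of Szekeres and Kopell, the elements of $\Gamma$ commute near $0$, and by analyticity they commute everywhere. In both cases $\Gamma$ is abelian, hence trivial or infinite cyclic. $\square$

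\bigskip

{\bf Proof of Theorem C.} If there is no invariant probability measure, the group contains $\mathbb{F}_2$ by {\bf [M]}. Conversely, suppose that a discrete group $\Gamma\cong\mathbb{F}_2$ preserves a probability measure $\nu$. Then the rotation number is a homomorphism on $\Gamma$, and its kernel fixes the support of $\nu$ pointwise. Cutting the circle at a point of this support, we realize the non-abelian free group $[\Gamma,\Gamma]$ as a discrete subgroup of $\Diff_+^{1+\alpha}(I)$. This contradicts Theorem A. $\square$

\vspace{2cm}

{\bf R e f e r e n c e s:}

\medskip

[A1] Akhmedov, A. \ On free discrete subgroups of Diff(I). \ {\em Algebr. Geom. Topol.} {\bf 10} (2010), 2409--2418.

[A2] Akhmedov, A. \ A weak Zassenhaus lemma for discrete subgroups of Diff(I). \ {\em Algebr. Geom. Topol.} {\bf 14} (2014), 539--550.

[A3] Akhmedov, A. \ Questions and remarks on discrete and dense subgroups of Diff(I). \ {\em J. Topol. Anal.} {\bf 6} (2014), 557--571. Questions are numbered as in arXiv:1311.6782.

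[A4] Akhmedov, A. \ On groups of homeomorphisms of the interval with finitely many fixed points. \ arXiv:1503.03850.

[BS] Brin, M., Squier, C. \ Groups of piecewise linear homeomorphisms of the real line. \ {\em Invent. Math.} {\bf 79} (1985), 485--498.

[C] Calegari, D. \ Nonsmoothable, locally indicable group actions on the interval. \ {\em Algebr. Geom. Topol.} {\bf 8} (2008), 609--613.

[DKN] Deroin, B., Kleptsyn, V., Navas, A. \ On the ergodic theory of free group actions by real-analytic circle diffeomorphisms. \ {\em Invent. Math.} {\bf 212} (2018), 731--779.

[DNR] Deroin, B., Navas, A., Rivas, C. \ {\em Groups, orders, and dynamics.} \ arXiv:1408.5805.

[ER] Eskif, A., Rebelo, J. \ Global rigidity of conjugations for locally non-discrete subgroups of $\Diff^\omega(S^1)$. \ arXiv:1507.03855.

[G] Ghys, \'E. \ Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e. \ {\em Bol. Soc. Brasil. Mat.} {\bf 24} (1993), 137--178.

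[GS] Ghys, \'E., Sergiescu, V. \ Sur un groupe remarquable de diff\'eomorphismes du cercle. \ {\em Comment. Math. Helv.} {\bf 62} (1987), 185--239.

[H] H\"ormander, L. \ The boundary problems of physical geodesy. \ {\em Arch. Rational Mech. Anal.} {\bf 62} (1976), 1--52.

[IY] Ilyashenko, Yu., Yakovenko, S. \ {\em Lectures on analytic differential equations.} \ Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

[M] Margulis, G. \ Free subgroups of the homeomorphism group of the circle. \ {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 331} (2000), 669--674.

[N] Navas, A. \ {\em Groups of circle diffeomorphisms.} \ Chicago Lectures in Mathematics, University of Chicago Press, 2011.

[Nak] Nakai, I. \ Separatrices for non solvable dynamics on $(\mathbb{C},0)$. \ {\em Ann. Inst. Fourier} {\bf 44} (1994), 569--599.

[T] Thurston, W. \ A generalization of the Reeb stability theorem. \ {\em Topology} {\bf 13} (1974), 347--352.

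\end{document}
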